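\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[vlined,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\varand}{\textsc{VArand}\xspace}
\newcommand{\est}{\textsc{Conflict-Est}\xspace}
\newcommand{\sep}{\textsc{Conflict-Sep}\xspace}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cl}[theo]{Claim}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theo]{Problem}
\newtheorem{rem}{Remark}

\title{How Easy is the Easiest Graph Coloring Problem in Random Order?\\ Tight Bounds for Counting Conflicts}
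\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of an $n$-vertex graph arrive in random order, each with its color and its edges to earlier vertices. The problem \est asks for a $(1\pm\eps)$-approximation to the number of monochromatic edges, which is promised to be at least $T$. Bhattacharya, Bishnu, Mishra and Upasana proved an upper bound of $\tO(n/\sqrt T)$ and a lower bound of $\Omega(n/T^2)$ on the space, and conjectured that the upper bound is tight. We disprove this and determine the dependence on $n$, $T$, $\eps$ and the number of passes. Let $W=\min\{n,n/(\eps^2T)\}$. We give a deterministic $r$-pass algorithm that stores $\cO(\lceil W/r\rceil)$ vertices, and a one-pass algorithm that succeeds with high probability in $\tO(\lceil W\rceil)$ space. Conversely, for $\eps\le 1/10$ and $T\le\frac1{32}\binom n2$, every $r$-pass algorithm needs $\Omega(W/r)$ bits, even with two colors. For one pass and $C$ colors we prove the stronger bound $\Omega(W\log\min\{C,n^2/T\})$. In particular, for fixed $\eps$, polynomially many colors and every $T\le n$, the one-pass complexity is $\Theta(\frac nT\log n)$ bits.
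\end{abstract}
\noindent{\bf Keywords:} Streaming, Graph coloring, Random order, Information complexity.

\section{Introduction}
\noindent
Work on graph coloring in streams has mostly been about finding colorings, as in the $(\Delta+1)$-coloring algorithm of Assadi, Chen and Khanna~\cite{ACK}, or about deciding how many colors a graph needs~\cite{ASY}. Bhattacharya, Bishnu, Mishra and Upasana~\cite{BBMU} asked a more basic question: if a coloring arrives together with the graph, how much memory does it take to count its conflicts? The color of a vertex is shown once, when the vertex arrives, and its edges to later vertices are not known at that time. So an algorithm has to decide which colors to remember before it knows which ones will matter.

The main theorem of~\cite{BBMU} concerns vertices arriving in random order. It says that $\tO(n/\sqrt T)$ space suffices when there are at least $T$ conflicts. The same paper proves a lower bound of $\Omega(n/T^2)$ for a constant number of passes, and leaves the gap as an open problem, with the conjecture that $n/\sqrt T$ is the right answer. We show that the answer is $n/T$. At $T=n$, for example, the space drops from about $\sqrt n$ to polylogarithmic. We also find the right dependence on the accuracy and on the number of passes. The algorithm is short, and most of the work goes into the multi-pass lower bound.

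\section{Preliminaries}
\subsection{Notations and the streaming model}\label{sec:model}
\noindent
{\bf Notations.} The input is a simple graph $G=(V,E)$ with $V=[n]=\{1,\dots,n\}$, and a coloring $f:V\to[C]$. An edge $uv$ is \emph{monochromatic}, or a \emph{conflict}, if $f(u)=f(v)$. The set of conflicts is $E_M$, and $M=|E_M|$. A \emph{word} has $\cO(\log(nC))$ bits, and $\tO(\cdot)$ hides factors polylogarithmic in $nC$. Throughout,
\[
W=\min\Big\{n,\ \frac{n}{\eps^2T}\Big\}.
\]
Mutual information $I$ and Kullback--Leibler divergence $D$ are measured in nats. We write $d_{\rm TV}$ for total variation distance, and $h^2(P,Q)=\frac12\|\sqrt P-\sqrt Q\|_2^2=1-\sum_x\sqrt{P(x)Q(x)}$ for squared Hellinger distance. If $P$ is a joint law, $P_X$ is the law of $X$ under it. The standard inequalities that we use are listed in Appendix~\ref{app:prob}.

\medskip\noindent
{\bf Streaming model.} We work in the \textsc{Vertex Arrival in Random Order} (\varand) model of~\cite{BBMU}. The vertices arrive in a uniformly random order. When $v$ arrives, the algorithm sees $v$ and $f(v)$, followed by the edges from $v$ to earlier vertices. The colors of those vertices are not repeated. The algorithm knows $n$, and an $r$-pass algorithm reads the same stream $r$ times. Unless stated otherwise, it must succeed on every input with probability at least $2/3$ over the order and its own coins.

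Our lower bounds charge only for the state carried from one vertex to the next. They allow free access to random bits and to the current position, and unlimited memory while a single vertex is being processed.

\subsection{Problem definitions, results and the ideas}
\noindent
{\bf Problem definition.} Both problems below were introduced in~\cite{BBMU}.
\begin{problem}[\est]
Given $\eps\in(0,1)$, an integer $T\ge1$ and the promise $M\ge T$, output $\widehat M$ with $|\widehat M-M|\le\eps M$.
\end{problem}
\begin{problem}[\sep]
Given $\eps\in(0,1)$ and $m=|E|\ge1$, distinguish $M=0$ from $M\ge\eps m$.
\end{problem}

\noindent
{\bf The results and the ideas involved.} Table~\ref{tab} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l||c|c|c}
 & \cite{BBMU} (fixed $\eps$) & This paper & Theorem\\ \hline\hline
Upper bound, one pass, high probability & $\tO(n/\sqrt T)$ & $\tO(\lceil W\rceil)$ & \ref{thm:upper}(ii)\\
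Upper bound, $r\ge1$ passes & & $\cO(\lceil W/r\rceil\log(nC))$ & \ref{thm:upper}(i)\\ \hline
Lower bound, one pass & $\Omega(n/T^2)$ & $\Omega(W\log\min\{C,n^2/T\})$ & \ref{thm:one}\\
Lower bound, $r\ge1$ passes & $\Omega(n/T^2)$, $r=\cO(1)$ & $\Omega(W/r)$, $C=2$ & \ref{thm:multi}\\ \hline
\end{tabular}
\caption{Space in bits for \est in the \varand model. Our lower bounds assume $\eps\le1/10$ and $T\le\frac1{32}\binom n2$.}
\label{tab}
\end{table}

The algorithm of~\cite{BBMU} keeps one random set of vertices for the whole stream. We keep a window of the $w$ most recent vertices instead. Every vertex is then stored for a while, and each conflict is detected with probability about $2w/n$. If the window is closed up cyclically, two conflicts with a common endpoint are not positively correlated. Vertices of high degree therefore need no special treatment.

The lower bounds compare two random colored graphs whose densities of conflicts differ by a factor $1+\rho$, where $\rho=5\eps$. For one pass, we bound the increase in divergence between the two laws of the memory state at each step. For several passes, a direct sum inequality for Hellinger distance lets us change the edges of one vertex at a time. Each change is a two-party problem, played between that vertex and the rest of the stream. The key step, Lemma~\ref{lem:two}, shows that each bit exchanged in this problem yields only $\cO(\eps^2T/n^2)$ divergence. Our main conclusions are these.
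\begin{itemize}
\item For every number $r$ of passes, the space is $\lceil W/r\rceil$ up to a factor $\cO(\log(nC))$.
\item For one pass, it is $\Theta(W\log n)$ bits whenever $n^{\eta}\le C\le n^{\cO(1)}$ and $T\le\min\{n/\eps^2,n^{2-\eta}\}$, for a fixed $\eta>0$. When $T>n/\eps^2$, a constant number of words suffices.
\item The bound for \sep improves from $\tO(n/\sqrt{\eps m})$~\cite{BBMU} to $\cO(\lceil n/(\eps m)\rceil)$ words.
\end{itemize}

\subsection{Prior works on random order streams and information bounds}
\noindent
We know of no improvement to the \varand bounds of~\cite{BBMU} before this work. When $G$ is complete, conflicts are just collisions among the colors, and that case is well studied. Counting collisions among nearby items is a known technique for independent samples and for random order streams; see Crouch, McGregor, Valiant and Woodruff~\cite{CMVW} and Braverman, Viola, Woodruff and Yang~\cite{BVWY}. Our algorithm applies this idea to an arbitrary graph. Its variance calculation is of the classical kind for permutation statistics~\cite{Dan}.

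Lovett and Zhang~\cite{LZ} proved a multi-pass lower bound for the \emph{needle problem}, and Braverman, Garg, Li, Wang, Woodruff and Zhang~\cite{BGL} made it tight. If the samples are read as colors of a complete graph, a needle of probability $\Theta(\sqrt T/n)$ creates $\Theta(T)$ conflicts. So for fixed $\eps$, a large palette and $T=\cO(n)$, a bound of $\Omega(n/(rT))$ can also be derived from~\cite{BGL}. Theorem~\ref{thm:multi} gives the factor $\eps^{-2}$ as well, uses two colors, and covers dense instances. Related memory lower bounds are known for uniformity testing in one pass~\cite{DGKR} and in several~\cite{LL}, and for planted structures~\cite{GHPS}. Our proofs use none of these theorems, although tracking information one sample at a time, as in our one-pass proof, is a standard method that appears in~\cite{DGKR}.

The multi-pass proof builds on three earlier ideas. The direct sum inequality is due to Jayram~\cite{Jay}, and was applied to distributed testing by Braverman, Garg, Ma, Nguyen and Woodruff~\cite{BGMNW}. Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS} showed that $L$ bits of interaction yield divergence $\cO(\rho^2L)$ when testing uniform bits for correlation $\rho$, using the symmetric strong data processing inequality of Liu, Cuff and Verd\'u~\cite{LCV}. We combine their method with the conditioning that Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS} used for set disjointness. The combination gains a further factor proportional to the density of conflicts. We include proofs of the forms that we need.

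\section{\est and \sep in \varand model}
\noindent
In this section we prove the upper bounds.

\begin{theo}\label{thm:upper}
The following hold for \est in the \varand model.
\begin{itemize}
\item[(i)] For every $r\ge1$, a deterministic $r$-pass algorithm succeeds with probability at least $2/3$ using $\cO(\lceil W/r\rceil)$ words.
\item[(ii)] A randomized one-pass algorithm succeeds with probability at least $1-n^{-10}$ using $\cO(W\log^2n+\log n)$ words.
\end{itemize}
\end{theo}

\subsection{\est in \varand model (Proof of Theorem~\ref{thm:upper}(i))}
\subsection*{The proof idea}
\paragraph{Count the conflicts between nearby positions:} Let $w\ge1$ be an integer with $2w<n-1$. Call positions $i<j$ \emph{close} if $j-i\le w$ or $j-i\ge n-w$. Each position is close to exactly $2w$ others, so a fraction $p=2w/(n-1)$ of all pairs are close. Let $Z$ be the number of conflicts whose endpoints arrive at close positions. Our estimate is $Z/p$.

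\paragraph{Two short lists suffice:} If $i<j$ are close, then $i$ is one of the $w$ positions just before $j$, or one of the first $w$ positions. Hence Algorithm~\ref{alg} computes $Z$ while storing at most $2w+1$ vertices.

\begin{algorithm}[ht]
\caption{\textsc{Window-Est}$(w)$: \est in \varand model}\label{alg}
\KwIn{The vertices $v_1,\dots,v_n$ in order of arrival, with their colors and edges.}
\KwOut{An estimate $\widehat M$ of $M$.}
$Z\gets0$\;
\For{$j\gets1$ \KwTo $n$}{
 Store $(j,v_j,f(v_j))$\;
 \For{each edge $uv_j$ revealed with $v_j$}{
  \lIf{some $(i,u,f(v_j))$ is stored and $i,j$ are close}{$Z\gets Z+1$}
 }
 \lIf{$j>2w$}{discard the entry for position $j-w$}
}
Report $\widehat M=Z(n-1)/(2w)$\;
\end{algorithm}

\subsection*{Proof of correctness}
\begin{lem}\label{lem:var}
For every $G$ and $f$, we have $\E[\widehat M]=M$ and $\Var(\widehat M)\le Mn/w$.
\end{lem}
\begin{proof}
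For $e\in E_M$, let $Z_e$ indicate that the endpoints of $e$ are at close positions. Then $\E[Z_e]=p$, which gives the expectation. If distinct edges $e,e'$ share a vertex, then
\[
\pr(Z_{e'}=1\mid Z_e=1)=\frac{2w-1}{n-2}\le p,
\]
so their covariance is at most zero. Suppose they are disjoint. Of the $nw$ close pairs, exactly $4w-1$ meet a given close pair, counting the pair itself. Since $p\binom{n-2}2=w(n-4)+p$,
\[
\pr(Z_{e'}=1\mid Z_e=1)=\frac{nw-4w+1}{\binom{n-2}2}=p+\frac{1-p}{\binom{n-2}2}.
\]
Each $e$ is disjoint from at most $\binom{n-2}2$ edges, so its covariances with them sum to at most $p(1-p)$. Thus $\Var(Z)\le2Mp$, and $\Var(\widehat M)\le2M/p\le Mn/w$.
\end{proof}

Take $w=\lceil3n/(\eps^2T)\rceil$. If $2w<n-1$, Chebyshev's inequality bounds the failure probability by $n/(w\eps^2M)\le1/3$. Otherwise $n=\cO(\lceil W\rceil)$, and we store every vertex and count exactly.

With $r$ passes, pass $a$ stores only those positions that are congruent to $a$ modulo $r$. It counts the pairs whose earlier position is in that class. The $r$ counts add up to $Z$, or to $M$ in the exact case, and each pass uses $\cO(\lceil W/r\rceil)$ words. \qed

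\subsection{Success with high probability (Proof of Theorem~\ref{thm:upper}(ii))}
\noindent
Repeating Algorithm~\ref{alg} does not help, since all copies would see the same order. We replace the window by blocks of random lengths, which makes the vertices independent.

Let $\ell=13\ln n$ and $k=\min\{n,\lfloor\eps^2T/(25\ell^2)\rfloor\}$. If $k\le1$, we store every vertex. Otherwise we cut the stream into $k$ consecutive blocks whose sizes are multinomial with parameters $n$ and $(1/k,\dots,1/k)$. The sizes are generated online: if $n'$ vertices remain, block $b$ gets size $\mathrm{Bin}(n',1/(k-b+1))$. We store the current block, count the number $Z$ of conflicts inside blocks, and output $kZ$. We give up if a block has more than $2n/k+2\ell$ vertices. The space is as claimed.

Let $g(v)$ be the block of $v$. A given map $V\to[k]$ with class sizes $n_1,\dots,n_k$ occurs as $g$ with probability $\frac{n!\,k^{-n}}{\prod_b n_b!}\cdot\frac{\prod_b n_b!}{n!}=k^{-n}$. So the values $g(v)$ are independent and uniform. By~\eqref{eq:bern}, we give up with probability at most $2ke^{-\ell}$.

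Put $\mu=M/k$, and write $\mu=z\ell^2/\eps^2$, where $z\ge25$. For the analysis, list the vertices as $u_1,\dots,u_n$ in nonincreasing order of degree in $(V,E_M)$. Let $d_i$ be the number of neighbors of $u_i$ in this graph that come earlier in the list. Each of them has degree at least $d_i$, so $d_i^2\le2M$. Hence $\lambda_i=d_i/k$ satisfies $\lambda_i\le\sqrt{2\mu}$, and $\sum_i\lambda_i=\mu$.

Let $N_{i,b}\sim\mathrm{Bin}(d_i,1/k)$ be the number of those neighbors in block $b$, so that $Z=\sum_iN_{i,g(u_i)}$. Call $i$ \emph{good} if
\[
|N_{i,b}-\lambda_i|\le3\max\{\sqrt{\lambda_i\ell},\ \ell\}\qquad\text{for every }b\in[k].
\]
By~\eqref{eq:bern}, all $i$ are good except with probability $2nke^{-\ell}$. Let $\xi_i=N_{i,g(u_i)}-\lambda_i$ if $i$ is good, and $\xi_i=0$ otherwise. Goodness of $i$ depends only on $g(u_1),\dots,g(u_{i-1})$, and $\frac1k\sum_bN_{i,b}=\lambda_i$ always. So the $\xi_i$ are martingale differences. They are bounded in absolute value by $R=3\max\{(2\mu)^{1/4}\sqrt\ell,\ \ell\}$.

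If $\lambda_i\ge\ell$, the conditional variance of $\xi_i$ is at most $9\lambda_i\ell$. If $\lambda_i<\ell$ and $i$ is good, it is at most $\frac1k\sum_bN_{i,b}^2\le4\lambda_i\ell$. So the conditional variances sum to at most $9\mu\ell$. Also $\eps R\le3(2z)^{1/4}\ell$. Now~\eqref{eq:freedman} gives
\[
\pr\Big(\Big|\sum_i\xi_i\Big|\ge\eps\mu\Big)\le2\exp\Big(-\frac{z\ell}{18+2(2z)^{1/4}}\Big)\le2e^{-\ell}.
\]
When all $i$ are good, $\sum_i\xi_i=Z-\mu$. The total failure probability is at most $6n^2e^{-\ell}\le n^{-10}$, as $k\ge2$ forces $n\ge6$. \qed

\subsection{\sep in \varand model}
\begin{cor}\label{cor:sep}
In the \varand model, $M=0$ can be distinguished from $M\ge T$ in $r$ passes with $\cO(\lceil n/(rT)\rceil)$ words, with no error when $M=0$. In particular, \sep can be solved in one pass with $\cO(\lceil n/(\eps m)\rceil)$ words.
\end{cor}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:upper}(i) with accuracy $1/2$, and report whether it finds a conflict. For \sep, take $T=\lceil\eps m\rceil$.
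\end{proof}

\section{Lower bounds for \est in \varand model}
\noindent
Throughout this section, $n\ge1000$, $C\ge2$, $0<\eps\le1/10$ and $1\le T\le\frac1{32}\binom n2$. All implied constants are absolute.

\begin{theo}\label{thm:one}
Every one-pass algorithm for \est in the \varand model uses $\Omega(W\log\min\{C,n^2/T\})$ bits. Distinguishing $M=0$ from $M\ge T$ in one pass requires $\Omega(\frac nT\log\min\{C,n^2/T\})$ bits.
\end{theo}

\begin{theo}\label{thm:multi}
For every $r\ge1$, every $r$-pass algorithm for \est in the \varand model uses $\Omega(W/r)$ bits. Distinguishing $M=0$ from $M\ge T$ in $r$ passes requires $\Omega(n/(rT))$ bits. Both bounds hold with two colors.
\end{theo}

\subsection{From estimation to testing}\label{sec:test}
\noindent
An algorithm for $(\eps,T)$ also works for larger values of both parameters. If $\eps^2T<60$, replace $T$ by $T'=\max\{T,6000\}$ and $\eps$ by $\sqrt{60/T'}\in[\eps,1/10]$. This changes the claimed bounds only by constant factors. So for \est we assume $\eps^2T\ge60$, and then $W=n/(\eps^2T)$. For distinguishing $M=0$ from $M\ge T$, we likewise assume $T\ge60$.

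Let $\cG(K,p_{\rm in},p_{\rm out})$ be the following distribution. The colors are independent and uniform in $[K]$. Given the colors, each pair of vertices is an edge independently, with probability $p_{\rm in}$ if its colors agree and $p_{\rm out}$ if they differ. Both proofs use a family $\cD_\rho$ of such distributions, for $\rho\in[-1,1]$, in which
\begin{equation}\label{eq:pin}
p_{\rm in}=(1+\rho)\cdot 2TK\Big/\binom n2 .
\end{equation}
Set $\rho=5\eps$ for \est, and $\rho=-1$ for distinguishing $M=0$ from $M\ge T$.

\begin{lem}\label{lem:test}
An $r$-pass, $s$-bit algorithm for either problem yields a deterministic $r$-pass, $s$-bit algorithm that reads the vertices in the order $1,\dots,n$, and whose final states under $\cD_0$ and $\cD_\rho$ are at total variation distance at least $1/4$.
\end{lem}
\begin{proof}
Since the colors are uniform, the events that different pairs are conflicts are pairwise independent. So under $\cD_\rho$ we have $\E[M]=2T(1+\rho)$ and $\Var(M)\le\E[M]$.

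For \est, Chebyshev's inequality gives $|M-\E[M]|\le\eps T$ with probability at least $1-3/(\eps^2T)\ge19/20$ under each distribution. The promise then holds. In this event a correct estimate is at most $(1+\eps)(2+\eps)T<(2+4\eps)T$ under $\cD_0$. Under $\cD_{5\eps}$ it is at least $(1-\eps)(2+9\eps)T>(2+4\eps)T$. For the other problem, $M=0$ always under $\cD_{-1}$, while $M\ge T$ with probability at least $1-2/T\ge19/20$ under $\cD_0$.

In both cases we obtain a test that is correct with probability at least $\frac23\cdot\frac{19}{20}$ under each distribution. Its two acceptance probabilities differ by more than $1/4$. Fix the coins and the arrival order so as to keep this difference. Both distributions are invariant under renaming vertices, so we may call the order $1,\dots,n$.
\end{proof}

From now on we consider this deterministic algorithm. At step $t$ it reads $f(t)$ and the \emph{row} of $t$, which specifies the neighbors of $t$ in $[t-1]$. Given $f$, the rows are independent. It remains to prove $s=\Omega\big(\frac{n}{\rho^2T}\log\min\{C,n^2/T\}\big)$ for one pass, and $rs=\Omega\big(\frac n{\rho^2T}\big)$ for $r$ passes and two colors.

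\subsection{One pass (Proof of Theorem~\ref{thm:one})}
\noindent
Let $K=\min\{C,\lfloor\binom n2/(8T)\rfloor\}\ge2$ and $p=2TK/\binom n2\le1/4$. We use
\[
\cD_\rho=\cG\Big(K,\ p(1+\rho),\ p\Big(1-\frac\rho{K-1}\Big)\Big),
\]
which satisfies~\eqref{eq:pin}. The logarithmic factor comes from the following form of Pinsker's inequality, proved in Appendix~\ref{app:pinsker}.

\begin{lem}\label{lem:pinsker}
Let $U$ be uniform on $[K]$, with $K\ge2$. Every distribution $\phi$ on $[K]$ satisfies $D(\phi\|U)\ge\frac12\ln K\cdot\|\phi-U\|_2^2$.
\end{lem}

Let $P$ and $Q$ be the laws of the execution under $\cD_\rho$ and $\cD_0$. Let $S_t$ be the state after step $t$. Fix $t$, and write $S=S_{t-1}$, $c=f(t)$, and $Y\in\{0,1\}^{t-1}$ for the row of $t$. Under both laws, $c$ is uniform and, given $c$, the bits $Y_u$ are independent with mean $p$. Under $Q$, the pair $(c,Y)$ is also independent of $S$. Since $S_t$ is a function of $(S,c,Y)$,
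\begin{equation}\label{eq:step}
D(P_{S_t}\|Q_{S_t})\le D(P_{S,c,Y}\|Q_{S,c,Y})=D(P_S\|Q_S)+I(S;c,Y).
\end{equation}
Here and below, information is computed under $P$.

Write $f_{<u}=(f(1),\dots,f(u-1))$. The color $c$ is independent of $(S,f_{<t})$. Given $(c,f_{<u})$, the bits $Y_{<u}$ are independent of $(S,Y_u)$. Therefore
\[
I(S;c,Y)=\sum_{u<t}I(S;Y_u\mid c,Y_{<u})\le\sum_{u<t}I(S,f_{<u};Y_u\mid c).
\]
Let $\phi_u$ be the conditional law of $f(u)$ given $(S,f_{<u})$. Then
\[
\pr(Y_u=1\mid S,f_{<u},c)=p+p\rho\,\frac K{K-1}\Big(\phi_u(c)-\frac1K\Big).
\]
The divergence of a bit with mean $p'$ from a bit with mean $p$ is at most $(p'-p)^2/(p(1-p))$. Averaging over $c$ and applying Lemma~\ref{lem:pinsker}, we get
\[
I(S,f_{<u};Y_u\mid c)\le\frac{16p\rho^2}{3K}\,\E\|\phi_u-U\|_2^2\le\frac{32p\rho^2}{3K\ln K}\,I(S;f(u)\mid f_{<u}).
\]
The terms $I(S;f(u)\mid f_{<u})$ sum to $I(S;f_{<t})\le s\ln2$. So each step in~\eqref{eq:step} adds at most $8p\rho^2s/(K\ln K)$ to the divergence. By Lemma~\ref{lem:test} and Pinsker's inequality,
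\[
\frac18\le D(P_{S_n}\|Q_{S_n})\le\frac{8np\rho^2s}{K\ln K}=\frac{32\rho^2Ts}{(n-1)\ln K}.
\]
Since $\ln K=\Theta(\log\min\{C,n^2/T\})$, the theorem follows. \qed

\subsection{Several passes (Proof of Theorem~\ref{thm:multi})}
\noindent
The graphs used above can be sparse, and then an algorithm can sample edges in one pass and check them in the next. We now hide the conflicts among $\Theta(n^2)$ properly colored edges.

Let $\gamma=8T/\binom n2\le1/4$. Define a law $\nu_\rho$ on pairs $(X,Y)\in\{\pm1\}^2$ by first drawing a \emph{type} $\tau$:
\begin{center}
\begin{tabular}{c|c|l}
Type & Probability & Law of $(X,Y)$\\ \hline
$\star$ & $\gamma$ & $X$ and $Y$ uniform, with $\E[XY]=\rho$\\
$\tA$ & $1/2-\gamma$ & $X$ uniform, $Y=-1$\\
$\tB$ & $1/4$ & $X=-1$, $Y$ uniform\\
$\tF$ & $1/4$ & $X=1$, $Y=-1$
\end{tabular}
\end{center}
We read $X=1$ as ``the two colors agree'' and $Y=1$ as ``the edge is present''. Under $\nu_\rho$ the sign $X$ is uniform, and the conditional probabilities of $Y=1$ are those of
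\[
\cD_\rho=\cG\Big(2,\ \frac{\gamma(1+\rho)}2,\ \frac14+\frac{\gamma(1-\rho)}2\Big).
\]
This family satisfies~\eqref{eq:pin}. We need two lemmas. The first is proved in Section~\ref{sec:two}. The second is Jayram's inequality~\cite{Jay}, whose proof we recall in Appendix~\ref{app:jay}.

\begin{lem}\label{lem:two}
Let $0<\gamma\le1/4$ and $\rho\in[-1,1]$. Alice holds $X\in\{\pm1\}^N$ and Bob holds $Y\in\{\pm1\}^N$. They run a private-coin protocol, with any number of rounds, whose transcript $\Pi$ takes at most $2^L$ values. Let $P$ and $Q$ be the joint laws when the pairs $(X_j,Y_j)$ are drawn independently from $\nu_\rho$ and from $\nu_0$, respectively. Then
\[
D(P_{\Pi,X}\|Q_{\Pi,X})\le70\,\gamma\rho^2L.
\]
\end{lem}

\begin{lem}\label{lem:jay}
Let $(P_J)_{J\subseteq[n]}$ be distributions on a finite set such that $P_J(x)P_{J'}(x)=P_\emptyset(x)P_{J\cup J'}(x)$ for all $x$ and all disjoint $J,J'$. Then $h^2(P_\emptyset,P_{[n]})\le4\sum_{t=1}^nh^2(P_\emptyset,P_{\{t\}})$.
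\end{lem}

\paragraph{Changing one row at a time:} Let $\Sigma$ be the list of all $rn$ states of the algorithm, one after each vertex in each pass. For a coloring $f$ and $J\subseteq[n]$, let $P^f_J$ be the law of $\Sigma$ given $f$ when the rows in $J$ are drawn as in $\cD_\rho$ and the others as in $\cD_0$. Let $P_J$ be the resulting joint law of $(f,\Sigma)$ for uniform $f$.

Given $f$, the event $\Sigma=\sigma$ says that for each $t$, the row of $t$ produces the $r$ transitions that $\sigma$ prescribes at vertex $t$. The rows are independent, so $P^f_J(\sigma)$ is a product over $t$ of factors that depend on $J$ only through whether $t\in J$. Hence Lemma~\ref{lem:jay} applies for each $f$. Also $h^2(P_\emptyset,P_J)=\E_f\,h^2(P^f_\emptyset,P^f_J)$. Lemma~\ref{lem:test} and~\eqref{eq:dist} now give
\begin{equation}\label{eq:hybrid}
\frac1{16}\le2h^2(P_\emptyset,P_{[n]})\le8\sum_{t=1}^nh^2(P_\emptyset,P_{\{t\}})\le4\sum_{t=1}^nD(P_{\{t\}}\|P_\emptyset).
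\end{equation}

\paragraph{A protocol for one row:} Fix $t$ and condition on $f(t)$. For $u<t$, let $X_u=1$ if $f(u)=f(t)$, and let $Y_u=1$ if $ut$ is an edge; otherwise these signs are $-1$. The pairs $(X_u,Y_u)$ are independent. Their law is $\nu_\rho$ in the experiment defining $P_{\{t\}}$, and $\nu_0$ in the one defining $P_\emptyset$.

Alice holds $X$, and so knows $f(1),\dots,f(t)$. She privately samples the remaining colors, and all rows other than that of $t$, as in $\cD_0$. Call this sample $\Gamma$. Bob holds $Y$. In each pass, Alice sends the state just before step $t$, and Bob performs step $t$ and returns the new state. Alice performs all other steps. The transcript $\Pi$ has $2rs$ bits, and $(f,\Sigma)$ is a function of $(X,\Gamma,\Pi)$.

Given $(X,\Pi)$, the law of $\Gamma$ is its law given $X$, conditioned on Alice's messages being those in $\Pi$. This is the same in both experiments, so revealing $\Gamma$ adds no divergence. Lemma~\ref{lem:two} and data processing therefore give $D(P_{\{t\}}\|P_\emptyset)\le140\gamma\rho^2rs$. Substituting in~\eqref{eq:hybrid},
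\[
\frac1{16}\le560\,n\gamma\rho^2rs=\frac{8960\,\rho^2T\,rs}{n-1}.
\]
Thus $rs=\Omega(n/(\rho^2T))$, as required. \qed

\subsection{The two-party bound (Proof of Lemma~\ref{lem:two})}\label{sec:two}
\noindent
By the rectangle property of private-coin protocols, there are nonnegative functions $a_\pi,b_\pi$ with $\pr(\Pi=\pi\mid X=x,Y=y)=a_\pi(x)b_\pi(y)$. For any law of the inputs, define
\[
\Delta=I(\Pi;X)-I(\Pi;X\mid Y),\quad \bar a_\pi(y)=\E[a_\pi(X)\mid Y=y],\quad \bar b_\pi(x)=\E[b_\pi(Y)\mid X=x].
\]
We have $\pr(\pi\mid x)=a_\pi(x)\bar b_\pi(x)$ and $\pr(\pi\mid y)=\bar a_\pi(y)b_\pi(y)$. Expanding the two mutual informations gives
\begin{equation}\label{eq:delta}
\Delta=\E\ln\frac{\bar a_\Pi(Y)\,\bar b_\Pi(X)}{\pr(\Pi)}.
\end{equation}
The first claim is from~\cite{HLPS}.

\begin{cl}\label{cl:div}
Let $P'$ be the joint law for any distribution of the inputs, and $Q'$ the joint law when the inputs are independent with the same marginals. Then $D(P'_{\Pi,X}\|Q'_{\Pi,X})\le\Delta$, where $\Delta$ is computed under $P'$.
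\end{cl}
\begin{proof}
Put $B_\pi=\E[b_\pi(Y)]$. The divergence equals $\E\ln(\bar b_\Pi(X)/B_\Pi)$. By~\eqref{eq:delta} and Jensen's inequality, with sums over outcomes of positive probability,
\[
D(P'_{\Pi,X}\|Q'_{\Pi,X})-\Delta=\E\ln\frac{P'(\Pi)}{\bar a_\Pi(Y)B_\Pi}\le\ln\sum_{\pi,y}P'(y)\,b_\pi(y)\frac{P'(\pi)}{B_\pi}\le0.\qedhere
\]
\end{proof}

The second claim bounds what a protocol achieves on a coordinate of type $\star$ by what it reveals on the common types $\tA$ and $\tB$.

\begin{cl}\label{cl:single}
Consider a private-coin protocol on a single pair $(X,Y)\in\{\pm1\}^2$. Let $\Delta_\star$ be the value of $\Delta$ for inputs of type $\star$. Let $I_\tA$ be $I(\Pi;X)$ for inputs of type $\tA$, and $I_\tB$ be $I(\Pi;Y)$ for inputs of type $\tB$. Then $\Delta_\star\le12\rho^2(I_\tA+I_\tB)$.
\end{cl}
\begin{proof}
By continuity, we may assume $|\rho|<1$. Write $a_\pi(x)b_\pi(y)=\omega(1+\alpha x)(1+\beta y)$, where $\omega\ge0$ and $\alpha,\beta\in[-1,1]$ depend on $\pi$. All sums below are over $\pi$. The transcript probabilities sum to $1$ for each $(x,y)$, so
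\begin{equation}\label{eq:norm}
\sum\omega=1\qquad\text{and}\qquad\sum\omega\alpha\beta=0.
\end{equation}
Put $z=1+\rho\alpha\beta>0$. For type $\star$, the ratio in~\eqref{eq:delta} is $(1+\rho\alpha Y)(1+\rho\beta X)/z$. Moreover,
\[
(1+\alpha X)(1+\rho\beta X)=z+(\alpha+\rho\beta)X,\qquad(1+\beta Y)(1+\rho\alpha Y)=z+(\beta+\rho\alpha)Y.
\]
Using $\ln x\le x-1$, we obtain
\[
\Delta_\star\le\sum\omega\,\frac{z^2+\rho(\alpha+\rho\beta)(\beta+\rho\alpha)}{z}-1
=\rho^2\sum\omega\Big(1-\frac{(1-\alpha^2)(1-\beta^2)}z\Big).
\]
The equality follows from~\eqref{eq:norm} and the identity
\[
\rho(\alpha+\rho\beta)(\beta+\rho\alpha)=\rho\alpha\beta z+\rho^2\big(z-(1-\alpha^2)(1-\beta^2)\big).
\]
Since $1/z\ge1-|\alpha\beta|$, the last summand is at most $\omega(\alpha^2+\beta^2+|\alpha\beta|)\le\frac32\omega(\alpha^2+\beta^2)$. By~\eqref{eq:norm} again,
\begin{equation}\label{eq:star}
\Delta_\star\le\frac32\rho^2\sum\omega(\alpha-\beta)^2.
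\end{equation}

For type $\tA$, the transcript $\pi$ has probability $\omega(1-\beta)$, and given $\pi$ the mean of $X$ is $\alpha$. Type $\tB$ is symmetric. So Pinsker's inequality gives
\[
I_\tA+I_\tB\ge\frac12\sum\omega\big((1-\beta)\alpha^2+(1-\alpha)\beta^2\big)=\frac12\sum\omega\big(\alpha^2+\beta^2-\alpha\beta(\alpha+\beta)\big).
\]
If $\alpha\beta\ge0$, the last bracket is at least $(\alpha-\beta)^2$, because $\alpha+\beta\le2$. If $\alpha\beta<0$, then $|\alpha+\beta|\le1$, and the bracket is at least $\alpha^2+\beta^2-|\alpha\beta|\ge(\alpha-\beta)^2/4$. Hence $\sum\omega(\alpha-\beta)^2\le8(I_\tA+I_\tB)$, and the claim follows from~\eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Generate the inputs together with their types $\tau=(\tau_1,\dots,\tau_N)$, which the players do not see. The law of $\tau$ is the same under $P$ and $Q$. Given $\tau$, the inputs under $Q$ are independent and have the same marginals as under $P$. So by convexity and Claim~\ref{cl:div},
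\begin{equation}\label{eq:cond}
D(P_{\Pi,X}\|Q_{\Pi,X})\le I(\Pi;X\mid\tau)-I(\Pi;X\mid Y,\tau),
\end{equation}
where all information is computed under $P$.

Let $R_j$ consist of $X_{<j}$, $Y_{>j}$ and all types other than $\tau_j$. Given $R_j$, the vectors $X_{>j}$ and $Y_{<j}$ are independent of each other and of $(\tau_j,X_j,Y_j)$. Alice can therefore sample the first privately, and Bob the second. So each value of $R_j$ defines a private-coin protocol on $(X_j,Y_j)$, and this protocol does not depend on $\tau_j$. Let $\Delta_{\star,j}$, $I_{\tA,j}$ and $I_{\tB,j}$ be its quantities from Claim~\ref{cl:single}, averaged over $R_j$.

Apply the chain rule to $X$ in increasing order of coordinates, and to $Y$ in decreasing order. Since the coordinates are independent, \eqref{eq:indep} gives
\begin{align}
I(\Pi;X\mid\tau)&\le\sum_jI(\Pi;X_j\mid\tau_j,R_j),\label{eq:c1}\\
I(\Pi;X\mid Y,\tau)&\ge\sum_jI(\Pi;X_j\mid Y_j,\tau_j,R_j),\label{eq:c2}\\
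I(\Pi;Y\mid X,\tau)&\ge\sum_jI(\Pi;Y_j\mid X_j,\tau_j,R_j).\label{eq:c3}
\end{align}
In~\eqref{eq:c1} we added $Y_{>j}$ to the conditioning. In~\eqref{eq:c2} we removed $Y_{<j}$, and in~\eqref{eq:c3} we removed $X_{>j}$.

Subtract~\eqref{eq:c2} from~\eqref{eq:c1}. When $\tau_j\ne\star$, one of $X_j,Y_j$ is constant, and the two terms for $j$ cancel. So the right side of~\eqref{eq:cond} is at most $\gamma\sum_j\Delta_{\star,j}$.

Types $\tA$ and $\tB$ each have probability at least $1/4$. Keeping only type $\tA$ in~\eqref{eq:c2} and only type $\tB$ in~\eqref{eq:c3}, we get
\[
\frac14\sum_j(I_{\tA,j}+I_{\tB,j})\le I(\Pi;X\mid Y,\tau)+I(\Pi;Y\mid X,\tau)\le2L\ln2.
\]
By Claim~\ref{cl:single}, the divergence is at most $12\gamma\rho^2\cdot8L\ln2\le70\gamma\rho^2L$.
\end{proof}

\begin{rem}\label{rem:pos}
Suppose that edges name earlier vertices by their arrival positions. Then Algorithm~\ref{alg} has to store only colors, and its $r$-pass version uses $\cO(\lceil W/r\rceil\log C+\log n)$ bits. Our lower bounds still apply, because their proofs fix the order. In this variant, Theorem~\ref{thm:one} is tight for all $C\le n^2/T$, and Theorem~\ref{thm:multi} is tight for all $r$ when $C$ is constant, up to constant factors and an additive $\cO(\log n)$.
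\end{rem}

\section{Conclusion and Discussion}
\noindent
The space needed for \est in the \varand model is governed by $W/r$, where $W=\min\{n,n/(\eps^2T)\}$. This closes the gap left in~\cite{BBMU}. For one pass and polynomially many colors, our bounds agree up to a constant factor when $T\le\min\{n/\eps^2,n^{2-\eta}\}$.

Some logarithmic factors remain open. With arbitrary vertex names, we do not know whether the factor $\log n$ in the word size is needed for a constant palette, or for several passes. We have also not determined the best dependence on the failure probability. Finally, our lower bounds use the fact that an edge is seen only at its later endpoint. It would be interesting to find the dependence on $\eps$ in random order when each vertex also reveals its degree, or its entire adjacency list.

\appendix
\section{Some probability results}\label{app:prob}
\noindent
{\bf Bernstein's inequality.} If $N$ is binomial with mean $\lambda$, and $\ell>0$, then
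\begin{equation}\label{eq:bern}
\pr\Big(|N-\lambda|\ge\sqrt{2\lambda\ell}+\tfrac23\ell\Big)\le2e^{-\ell}.
\end{equation}
{\bf Freedman's inequality~\cite{Fre}.} Let $\xi_1,\dots,\xi_n$ be martingale differences with $|\xi_i|\le R$, whose conditional variances always sum to at most $\sigma^2$. Then for $x>0$,
\begin{equation}\label{eq:freedman}
\pr\Big(\Big|\sum_i\xi_i\Big|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2\sigma^2+2Rx/3}\Big).
\end{equation}
{\bf Distances and information.} Pinsker's inequality states that $2d_{\rm TV}(P,Q)^2\le D(P\|Q)$. Also,
\begin{equation}\label{eq:dist}
d_{\rm TV}(P,Q)^2\le2h^2(P,Q)\le D(P\|Q).
\end{equation}
If $B$ and $U$ are independent given $R$, the chain rule gives
\begin{equation}\label{eq:indep}
I(A;B\mid R)\le I(A,U;B\mid R)=I(A;B\mid R,U).
\end{equation}

\section{Proof of Lemma~\ref{lem:pinsker}}\label{app:pinsker}
\noindent
Let $\psi(z)=z\ln z-z+1$, so that $D(\phi\|U)=\frac1K\sum_c\psi(K\phi(c))$. By Taylor's formula,
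\[
\psi(z)=(z-1)^2\int_0^1\frac{1-x}{1+x(z-1)}\,dx,
\]
and the integral is decreasing in $z\ge0$. Since $K\phi(c)\le K$, it follows that
\[
D(\phi\|U)\ge\frac{K\psi(K)}{(K-1)^2}\,\|\phi-U\|_2^2.
\]
The inequality $\ln K\ge2(K-1)/(K+1)$ gives $\psi(K)\ge\frac{K-1}2\ln K$, and the lemma follows. \qed

\section{Proof of Lemma~\ref{lem:jay}}\label{app:jay}
\noindent
Put $H(J)=h^2(P_\emptyset,P_J)$. The hypothesis gives $h^2(P_J,P_{J'})=H(J\cup J')$ for disjoint $J,J'$. Let $J_1,\dots,J_k$ be disjoint sets, possibly empty, with $k$ even. Let $x_i=(\sqrt{P_{J_i}}-\sqrt{P_\emptyset})/\sqrt2$. Then
\[
\sum_{i<j}H(J_i\cup J_j)=\sum_{i<j}\|x_i-x_j\|_2^2\le k\sum_i\|x_i\|_2^2=k\sum_iH(J_i).
\]
A random perfect matching of $[k]$ contains each pair with probability $1/(k-1)$. So we can merge the sets in pairs while multiplying $\sum_iH(J_i)$ by at most $k/(k-1)$. Start from the $n$ singletons, padded with empty sets to a power of two, and merge until only $[n]$ remains. The total factor is at most $\prod_{i\ge1}(1-2^{-i})^{-1}<4$. \qed

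\end{document}
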